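# The sharp $L^p$ range for Hilbert transforms of differential forms on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axelsson, Kou and Qian constructed Cauchy type harmonic conjugates of $k$-forms on topologically simple Lipschitz domains, with an $L^2$ estimate that loses a derivative. We remove the loss of derivative and the topological restriction, and determine the exact range of $p$ for the resulting $L^p$ theorem, in every dimension $n\ge3$ and every degree $1\le k\le n-1$. The range is $2\le p<\infty$ if $n=3$ or $(n,k)=(4,2)$, and $2\le p\le 2(n-1)/(n-3)$ otherwise. The counterexample also shows that the McIntosh–Monniaux range for $L^p$ Hodge decompositions on Lipschitz domains is optimal for $n\ge4$.

## 1. Introduction

Let $n\ge3$ and $m=n-1$. A *Lipschitz domain* $D\subset\mathbb R^n$ is either the region above a Lipschitz graph, or a bounded or exterior domain whose compact boundary is locally such a graph. Write $\Sigma=\partial D$, $\sigma$ for surface measure, $\nu$ for the outward normal, and $N_*$ for the nontangential maximal function. As in [AKQ], $d=\nabla\wedge$ and $\delta=\nabla\lrcorner$, so that $\Delta=d\delta+\delta d$.

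Let $\Phi$ be the fundamental solution of $\Delta$. The Cauchy integral of $h:\Sigma\to\Lambda\mathbb R^n$ is
$$\mathcal Ch=-(d+\delta)\Phi*\big((\nu\wedge h+\nu\lrcorner h)\sigma\big)\quad\text{on }\mathbb R^n\setminus\Sigma .$$
Forms $V_1,V_2$ of degrees $k-2,k+2$ are *conjugate* to a $k$-form $U$ in $D$ if $(d+\delta)(V_1+U+V_2)=0$. They are of *Cauchy type* if $V_1+U+V_2=\mathcal Ch$ for a density $h$ of degree $k$. The map $U|_\Sigma\mapsto(V_1,V_2)|_\Sigma$ is the Hilbert transform of $D$.

### Known results

For $k=0,n$, the Hilbert transform is bounded on $L^p$ for $2\le p<\infty$. This is [AKQ, Theorem 2.4], and rests on Verchota [V] and Dahlberg–Kenig [DK].

For $1\le k\le n-1$, the best result I know is the main theorem of Axelsson, Kou and Qian [AKQ, Theorem 4.1]. It gives existence and uniqueness of Cauchy type conjugates with
$$\|N_*V_1\|_2+\|N_*V_2\|_2\le C\big(\|N_*U\|_2+\|N_*dU\|_2+\|N_*\delta U\|_2\big),$$
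on graph domains, on Lipschitz domains bi-Lipschitz to a ball, and on their exteriors.

Related boundary value problems for forms have been solved for $p$ near $2$ [MMT], and in sharp ranges for $n=3$ [M]. Shen [S] inverted the double layer potentials of strongly elliptic second order systems for $2<p<\frac{2(n-1)}{n-3}+\varepsilon$, and left open whether this bound is necessary for those systems. His theorem does not cover the operator $h\mapsto U$, which has an infinite dimensional kernel. McIntosh and Monniaux [MM] proved $L^p$ Hodge decompositions on bounded Lipschitz domains for $p$ in a domain-dependent neighbourhood of $[\frac{2n}{n+1},\frac{2n}{n-1}]$.

### New results

Let $1\le k\le n-1$, and put
$$p_{n,k}=\begin{cases}\infty&\text{if } n=3\text{ or }(n,k)=(4,2),\\[2pt] \dfrac{2(n-1)}{n-3}&\text{otherwise.}\end{cases}$$
Call a smooth $k$-form $U$ *admissible* if $dU$ is coexact and $\delta U$ is exact in $D$, and if $U\to0$ at infinity when $D$ is exterior. No bounds on the potentials are required. Admissibility is clearly necessary for Cauchy type conjugates to exist. By de Rham's theorem, it follows from the hypotheses of [AKQ, Theorem 4.1].

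**Theorem 1.** *For every Lipschitz domain $D$, of any topology, there is $\varepsilon>0$ such that the following holds for $2-\varepsilon<p<p_{n,k}+\varepsilon$. Every admissible $k$-form $U$ with $N_*U\in L^p(\Sigma)$ has a unique pair of Cauchy type conjugates with a density in $L^p$. With $u=U|_\Sigma$,*
$$\|N_*V_1\|_p\le C\|\nu\lrcorner u\|_p,\qquad \|N_*V_2\|_p\le C\|\nu\wedge u\|_p,\tag{1}$$
*and the density can be chosen with $\|h\|_p\le C\|u\|_p$.*

**Theorem 2.** *For $1<p<\infty$, the conclusion of Theorem 1 holds on all Lipschitz domains if and only if $2\le p\le p_{n,k}$.*

*If $p>p_{n,k}$, then in each of the three classes of domains of [AKQ] there are a domain $D$ and an admissible $U$, smooth near $\overline D$ and with $N_*U,N_*\nabla U\in L^r$ for all $r>1$, whose Cauchy type conjugates with $L^2$ density satisfy $(V_1,V_2)|_\Sigma\notin L^p$.*

The upper bound comes from a singularity theorem for Hodge projections. Fix a degree $j$. Let $P_\Omega$ be the orthogonal projection onto
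$$Z(\Omega)=\{F\in L^2(\mathbb R^n;\Lambda^j):\ \delta F=0\text{ in }\mathbb R^n,\ F=0\text{ a.e. outside }\Omega\}.$$

**Theorem 3.** *Let $2\le j\le n-2$ and $0<\beta<(n-1)/2$. There are a Lipschitz domain $\Omega$, a form $g\in C_c^\infty(\Omega;\Lambda^j)$, and points $X_l\in\Omega$ converging to a boundary point, such that*
$$\operatorname{dist}(X_l,\partial\Omega)^\beta\,|P_\Omega g(X_l)|\to\infty .$$
*One can obtain $\Omega$ from a half-space, a cube, or the exterior of a cube, by replacing part of a face by a Lipschitz graph.*

Since $P_\Omega g$ is harmonic in $\Omega\setminus\operatorname{supp}g$, the choice $\beta=n/q$ and the mean value inequality give $P_\Omega g\notin L^q$, for any prescribed $q>2n/(n-1)$. By duality, **neither end of the interval $[\frac{2n}{n+1},\frac{2n}{n-1}]$ of [MM] can be improved, in any degree $2\le j\le n-2$.**

To prove Theorem 1 we pass to a quotient by closed boundary forms. There we use Shen's idea of combining $L^2$ regularity, the Sobolev inequality on $\Sigma$, and a real variable argument. For Theorem 3 we concentrate the energy of a field into a thin vertical tube, raise the boundary inside the tube, and repeat.

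## 2. Tools

**(T1) Singular integrals** [CMM, CDM]. Let $\Psi:\mathbb R^m\to\mathbb R^M$ be Lipschitz and let $H$ be smooth and odd. The maximal truncated operator with kernel
$$|y-x|^{-m}H\Big(\frac{\Psi(y)-\Psi(x)}{|y-x|}\Big)$$
is bounded on $L^p$ for $1<p<\infty$.

We use the standard consequences (cf. [AKQ, §2]). On both sides of $\Sigma$, $\|N_*\mathcal Ch\|_p\le C\|h\|_p$. The traces of $\mathcal Ch$ from $D$ and from its complement are $E^+h$ and $-E^-h$, where $E^\pm$ are complementary bounded projections, and $\mathcal CE^+h=1_D\mathcal Ch$. A solution of $(d+\delta)F=0$ in $D$ with $N_*F\in L^p$, vanishing at infinity if $D$ is exterior, is the Cauchy integral of its trace.

Put $N^+h=\nu\lrcorner(\nu\wedge h)$, $N^-=I-N^+$, $E=E^+-E^-$ and $N=N^+-N^-$. The operator $\Gamma$ of [AKQ, §3] is given by
$$\Gamma h=g\iff d(\nu\wedge h\,\sigma)=-\nu\wedge g\,\sigma\ \text{ and }\ \delta(\nu\lrcorner h\,\sigma)=\nu\lrcorner g\,\sigma .$$
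It commutes with $E$ and $N$, and $d\mathcal Ch=\mathcal C\Gamma h$.

If $\rho$ parametrizes a graph, then $h\mapsto(\rho^*h,\rho^*{*h})$ is a pointwise isomorphism onto pairs of forms on $\mathbb R^m$. In these *flat coordinates*, $\Gamma$ is $d\oplus d$ up to signs. For smooth $F$ we have $\Gamma(F|_\Sigma)=N^+dF-N^-\delta F$. Hence $|\Gamma f|\le C|\nabla_\Sigma f|$ when the Cartesian components of $f$ are Sobolev functions.

**(T2) The $L^2$ theory** ([Ax]; see [AKQ, Theorems 3.3, 3.9, 3.10 and the proofs of Theorems 3.10 and 4.1]). Let $A=E\pm N$.

- On a graph, $A$ is invertible on $L^2$ and on the $L^2$ domain of $\Gamma$.
- On a compact Lipschitz boundary, $A$ is Fredholm of index zero on $L^2$, on $\operatorname{dom}\Gamma$ and on $\ker\Gamma$. It is injective on $\operatorname{ran}\Gamma$, and $Af\in\operatorname{dom}\Gamma$ implies $f\in\operatorname{dom}\Gamma$.

**(T3) Stability** (Šneĭberg; see [KMM]). On a complex interpolation scale, invertibility and the Fredholm property are open conditions in the parameter. On an interval of invertibility, the inverses agree on intersections.

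**(T4) Scalar layer potentials** [V, DK]. Let $\Sigma$ be a Lipschitz graph and $2-\varepsilon<p<\infty$. The operators $I\pm K$, where $Kh=(Eh)_0$ is the double layer operator, are invertible on scalar $L^p$. The single layer potential is an isomorphism $L^{p'}(\Sigma)\to\dot W^{1,p'}(\Sigma)$.

**(T5) A real variable lemma** [AM, Theorem 3.1]. Let $q>1$ and $F,G\ge0$, with $F\in L^1(\mathbb R^m)$. Let $M$ be the maximal operator. Suppose that on every cube $R$ we have $F\le G_R+H_R$, with $G_R,H_R\ge0$ and
$$\frac1{|R|}\int_RG_R\le\inf_RG,\qquad\Big(\frac1{|R|}\int_RH_R^q\Big)^{1/q}\le C\inf_RMF+\inf_RG .$$
Then $\|F\|_r\le C\|G\|_r$ for $1<r<q$.

## 3. Proof of Theorem 1

### 3.1 The quotient space

Let $\mathcal N_p=\{h\in L^p:\Gamma h=0\}$ and $Y_p=L^p/\mathcal N_p$. Write $[h]$ for the class of $h$. The space $\mathcal N_p$ is invariant under $N^\pm$ and under projection onto each degree.

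If $h\in\mathcal N_p$, then $d\Phi*(\nu\wedge h\,\sigma)$ and $\delta\Phi*(\nu\lrcorner h\,\sigma)$ vanish. Thus $\mathcal C$ and $E^\pm$ preserve degrees on $\mathcal N_p$, and $d\mathcal Ch=0$. Conversely, if $d\mathcal Ch=0$ off $\Sigma$, then also $\delta\mathcal Ch=0$. By Stokes' theorem both traces of $\mathcal Ch$ then lie in $\mathcal N_p$, and so does $h$.

Therefore $d\mathcal C$ is injective on $Y_p$. Since $d\mathcal CE^+=1_D\,d\mathcal C$, the projections $E^\pm$ act on $Y_p$. Put
$$X_p^j=N^+L^p(\Sigma;\Lambda^{j-1})\oplus N^-L^p(\Sigma;\Lambda^{j+1}),$$
and let $Y_p^j$ be its image in $Y_p$. Then $Y_p=\bigoplus_jY_p^j$ and $Y_p^0=Y_p^n=0$. Since $d\mathcal C$ maps $X_p^j$ to $j$-forms, $[h]\in Y_p^j$ if and only if $d\mathcal Ch$ has degree $j$. Hence $E^\pm$ and $N^\pm$ preserve $Y_p^j$.

**Proposition 4.** *There is $\varepsilon>0$ such that $A=E\pm N$ is invertible on $Y_p^j$ for $p\in I_j$. Here $I_j=(2-\varepsilon,\frac{2m}{m-2}+\varepsilon)$ if $2\le j\le n-2$, and $I_j=(2-\varepsilon,\infty)$ otherwise.*

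**Proof.** *Step 1: graphs, $2\le j\le n-2$.* Here $m\ge3$. Let $Q=\delta d\Delta^{-1}$, acting in flat coordinates. It is a bounded projection on each $L^p$, with kernel $\mathcal N_p$.

By (T2) and (T3), $A^{-1}$ and $B=QA^{-1}$ are bounded on $L^s$ for $s$ near $2$. Fix such an $s\in(2,m)$, and put $s^*=ms/(m-s)>2m/(m-2)$.

Let $R$ be a cube of side $\ell$. Let $u\in L^2\cap L^s$ vanish on $8R$, and put $g=Bu$. We claim that
$$\Big(\frac1{|R|}\int_R|g|^{s^*}\Big)^{1/s^*}\le C\mathfrak m,\qquad \mathfrak m:=\sup_{R'\supset R}\Big(\frac1{|R'|}\int_{R'}|g|^s\Big)^{1/s}.\tag{2}$$
Since $Ag-u\in\mathcal N_2$, we have $\Gamma Ag=0$ on $8R$. Put $g_1=1_{8R}g$. Differentiating the Cauchy kernel gives
$$|\Gamma Ag_1|=|\Gamma E(g-g_1)|\le C\mathfrak m/\ell\quad\text{on }4R.$$
Choose $\chi\in C_c^\infty(2R)$ with $\chi=1$ on $R$ and $|\nabla\chi|\le C/\ell$. Then
$$A(\chi g)=\chi Ag_1+[E,\chi]g_1 .$$

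The commutator satisfies $\|\nabla[E,\chi]f\|_r\le C\ell^{-1}\|f\|_r$ for $1<r<\infty$. Indeed, up to a bounded factor depending on $y$, its kernel is
$$\nabla\Phi(\rho(y)-\rho(x))(\chi(y)-\chi(x)).$$
Truncate it smoothly and differentiate in $x$. Up to bounded factors and the factor $\ell^{-1}$, this gives truncated kernels of type (T1) with $\Psi=(\rho,\ell\chi)$, and a term dominated by $Mf$.

Consequently $\Gamma A(\chi g)\in L^2\cap L^s$, with $L^s$ norm at most $C\ell^{-1}|R|^{1/s}\mathfrak m$. By (T2), $\Gamma(\chi g)=A^{-1}\Gamma A(\chi g)$ obeys the same bound. So does $\delta(\chi g)$ in flat coordinates, because $\delta g=0$ there. The Riesz transform estimate $\|\nabla f\|_s\le C(\|df\|_s+\|\delta f\|_s)$ and Sobolev's inequality prove (2).

For any bounded compactly supported $u$, split $u=u_1+u_2$ with $u_1=1_{8R}u$. On every cube $R'\supset R$, the average of $|Bu_1|^s$ is at most $C\inf_RM(|u|^s)$. Together with (2) for $u_2$, this verifies (T5) with $F=|Bu|^s$, $G=CM(|u|^s)$ and $q=s^*/s$.

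Thus $B$ is bounded on $L^p$ for $2-\varepsilon<p<s^*$. The $L^2$ identities $BQ=B$, $BA=Q$ and $QAB=Q$ extend by density. Hence $B$ induces the inverse of $A$ on $Y_p$.

*Step 2: graphs, $j=1,n-1$.* The space $N^+Y_p^1$ is scalar $L^p$. Through $h\mapsto\nu\lrcorner h$, the space $N^-Y_p^1$ consists of tangent vector fields modulo divergence free ones, so it is the dual of $\dot W^{1,p'}(\Sigma)$. In this splitting,
$$E=\begin{pmatrix}K&S\\ S'&K'\end{pmatrix},\qquad S[h](x)=2\,\mathrm{p.v.}\!\int_\Sigma\nabla\Phi(y-x)\cdot(\nu\lrcorner h)(y)\,d\sigma(y).$$
Thus $S$ is twice the adjoint of the single layer potential. By (T4), $S$ and $I\pm K$ are invertible. Since $E^2=I$ gives $KS=-SK'$, the operators $I\pm K'$ are invertible too. So is
$$(E\pm N)^2=2\operatorname{diag}(I\pm K,I\mp K').$$

Right Clifford multiplication by $e_1\cdots e_n$, which is the Hodge star up to signs, commutes with $E$ and anticommutes with $N$. It maps $Y_p^1$ onto $Y_p^{n-1}$, which settles $j=n-1$.

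*Step 3: compact boundaries.* For $s<r$ in $I_j$ with $1/s-1/r<1/m$, put $\mathcal M=(L^r\cap L^s)+\mathcal N_s$. We prove that
$$f\in X_s^j,\quad Af\in\mathcal M\quad\Longrightarrow\quad f\in\mathcal M.\tag{3}$$
On graphs this follows from Steps 1 and 2, since the inverses on the scale $Y_p^j\cong QX_p^j$ agree by (T3).

Let $\chi$ be a smooth cutoff supported in a box where $\Sigma$ coincides with a graph $\Sigma'$. Multiplication by $\chi$ maps each of $\mathcal M(\Sigma)$ and $\mathcal M(\Sigma')$ into both. To see this, let $z\in\mathcal N_s$ and work in flat coordinates. Put $z'=\chi z$, so that $dz'\in L^s$. Let $\mathcal R=\delta\Delta^{-1}$, and let $\chi'$ be a cutoff in the box equal to $1$ on $\operatorname{supp}\chi$. Then
$$z'=d(\chi'\mathcal Rz')-d\chi'\wedge\mathcal Rz'+\chi'\mathcal R\,dz'.$$
The first term is closed. The others lie in $L^r$, because $\mathcal R$ has kernel $O(|x|^{1-m})$.

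Let $A'$ be the operator for $\Sigma'$. The kernel of $A'\chi-\chi A$ is $O(|x-y|^{1-m})$ locally and $O(|x|^{-m})$ at infinity. This operator therefore maps $L^s(\Sigma)$ into $(L^r\cap L^s)(\Sigma')$. Under the hypothesis of (3) we get $A'(\chi f)\in\mathcal M(\Sigma')$. Hence $\chi f\in\mathcal M(\Sigma')$, and $\chi f=\chi'\chi f\in\mathcal M(\Sigma)$. A finite partition of unity proves (3).

By (T2), $A$ has index zero on $Y_2$. If $Af\in\mathcal N_2$, then $f\in\operatorname{dom}\Gamma$ and $A\Gamma f=0$, so $\Gamma f=0$. Thus $A$ is invertible on $Y_2$.

For $p>2$, injectivity follows from $Y_p\subset Y_2$, and surjectivity from finitely many applications of (3). For $p<2$ near $2$, injectivity follows from (3) with $(s,r)=(p,2)$. The range of $A$ in $Y_p$ has finite codimension by (T2) and (T3), so it is closed. It contains the dense subspace $Y_2$, so $A$ is onto. ∎

We have
$$E\pm N=2(E^+N^\pm-E^-N^\mp)=2(N^\pm E^+-N^\mp E^-).$$
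Proposition 4 therefore shows that, for $p\in I_j$,
$$E^+:N^\pm Y_p^j\to E^+Y_p^j\quad\text{and}\quad N^\pm:E^+Y_p^j\to N^\pm Y_p^j\quad\text{are isomorphisms.}\tag{4}$$
The range in Theorem 1 is exactly $I_{k-1}\cap I_{k+1}$. Fix $p$ in it.

### 3.2 Estimates and uniqueness

Let $\mathcal Ch=V_1+U+V_2$ with $h\in L^p(\Sigma;\Lambda^k)$. Taking the component of $[E^+h]$ in $N^\pm Y_p^{k\pm1}$ gives
$$[N^\pm u]=N^\pm E^+[N^\pm h].$$
By (4), $\|[N^\pm h]\|\le C\|N^\pm u\|_p$. Now $V_2=-d\Phi*(\nu\wedge h\,\sigma)$ depends only on $[N^+h]$, and $V_1$ depends only on $[N^-h]$. So (T1) gives (1), and uniqueness follows.

Choose a $k$-form $h'$ with $[h']=[h]$ and $\|h'\|_p\le C\|u\|_p$. Then $z=E^+(h-h')$ has degree $k$, so $z=u-(E^+h')_k$. Thus $h'+z$ is a density for the same triple, with norm at most $C\|u\|_p$.

### 3.3 Existence

**First suppose that $U$ has some conjugates $W_1,W_2$ with $N_*W_i\in L^p$**, vanishing at infinity if $D$ is exterior. Let $f=E^+f$ be the trace of $W_1+U+W_2$. Then $d\mathcal Cf=1_D(dW_1+dU)$ has only the degrees $k\pm1$. By (4), $[f]=E^+[h']$ for some $h'\in L^p(\Sigma;\Lambda^k)$.

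Put $z=f-E^+h'\in\mathcal N_p$. Since $E^+z=z$ and $E^+$ preserves degrees on $\mathcal N_p$, we have $E^+z_k=z_k$. Hence $(\mathcal C(h'+z_k))_k=U$, as required. We reduce the general case to this one.

**Graphs.** Put $U_s=U(\cdot+se_n)$. The form $U_\tau-U_R$ has the conjugates
$$W_1=e_n\lrcorner\int_\tau^R\delta U_s\,ds,\qquad W_2=e_n\wedge\int_\tau^RdU_s\,ds .$$
Their maximal functions lie in $L^p$ by interior estimates. So $U_\tau-U_R$ has a density, which by §3.2 can be chosen with norm at most $C\|N_*U\|_p$. Let $\tau\to0$ and $R\to\infty$. A weak limit of these densities is a density for $U$.

**Compact boundaries.** Write $dU=-\delta W$, solve $\Delta W'=W$ in $C^\infty(D)$, and put $W_2=d\delta W'$. Then $dW_2=0$ and $\delta W_2=-dU$. Construct $W_1$ dually.

In an exterior domain, every harmonic function is uniquely the sum of an entire harmonic function and one that vanishes at infinity. This splitting commutes with differentiation. We may therefore discard the entire parts of $W_1$ and $W_2$.

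Choose $\theta\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ with $\theta\cdot\nu\le-c<0$, and put $\Psi_\tau=\mathrm{id}+\tau\theta$. For small $\tau>0$, the domain $D_\tau=\Psi_\tau(D)$ is Lipschitz, $\overline{D_\tau}\subset D$, and $\Psi_\tau(y)\to y$ nontangentially [HMT].

Identify boundary forms on $\partial D_\tau$ with those on $\Sigma$ by pulling back the tangential parts of $h$ and $*h$. This identification respects $N$, $\mathcal N_p$ and the grading. It differs from composition with $\Psi_\tau$ by a matrix factor $I+O(\tau)$. Applying (T1) to the kernel $\partial_\tau\nabla\Phi(\Psi_\tau y-\Psi_\tau x)$ then gives $\|E_\tau-E\|_{L^p\to L^p}=O(\tau)$. So (4) holds on $\partial D_\tau$ with uniform bounds.

The first case and §3.2 give $L^p$ densities for $U|_{D_\tau}$, with norms at most $C\|N_*U\|_p$. A weak limit is a density for $U$. This proves Theorem 1. ∎

## 4. An energy concentrator

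In Sections 4 and 5, $\|\cdot\|$ is the $L^2$ norm and $B_r$ is the ball of radius $r$ about $0$ in $\mathbb R^m$. Let $\Pi=\delta d\Delta^{-1}$ be the orthogonal projection onto coclosed forms on $\mathbb R^m$. We use that a closed, cohomologically trivial $L^2$ form on a bounded Lipschitz domain has an $H^1$ primitive, with control of the norm [CM].

The next construction is modelled on a chain of superconducting flux transformers. It links the scale $1$ to the scale $\lambda^K$ at a cost polynomial in $K$.

**Lemma 5.** *Let $1\le i\le m-2$ and $\lambda=1/16$. There are $C$ and $0\ne\mu\in\Lambda^i\mathbb R^m$ with the following property. For each integer $K\ge1$ and each $0<\eta<1/2$, there are $\kappa\in C_c^\infty(B_1;[0,1])$, square integrable $i$-forms $u=b+w+e$ with all terms supported in $B_1$, and an $(i+1)$-form $W$, such that:*

1. *$\int u=\mu$ and $\|u\|\le CK$.*
2. *$\Pi u=\delta W$, $W=0$ on $\{\kappa>0\}$, and $\|W\|\le CK/\eta$. For $|x|>2$, $|W|+|x||\nabla W|\le CK|x|^{1-m}$.*
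3. *$w$ is smooth, $dw=0$ outside $\{\kappa=1\}$, and $\|e\|_{L^2(\{\kappa<1\})}\le CK^2\eta^{1/2}$.*
4. *$\|b\|_{L^1}\le CK\lambda^{Km/2}$, and the $\eta\lambda^K$-neighbourhood of $\operatorname{supp}b$ lies in $B_1\cap\{\kappa=0\}$.*

**Proof.** Put $q=m-1-i\ge1$.

*Step 1: the outer ring.* Write $x=(y,z)\in\mathbb R^{q+1}\times\mathbb R^i$. Let $\mathbb T$ be the $\rho$-neighbourhood of the sphere $S_0=\{|y|=1,z=0\}$, with $\rho$ small. Put
$$v_0=\chi(|y|)\theta(z)\,dz,\qquad dz=dz_1\wedge\dots\wedge dz_i .$$
Here $\chi$ decreases smoothly from $1$ to $0$ on $[1-\rho/2,1]$, and $\theta$ is a standard mollifier of radius $\rho/2$. Then $\|v_0\|\le C\rho^{-i/2}$ and $\langle v_0,dz\rangle\ge c$. The form $dv_0$ is compactly supported in $\mathbb T$ and Poincaré dual to $S_0$.

Since $H^{q+1}(\mathbb T)=0$, every coclosed $L^2$ $i$-form on $\mathbb T$ extends to one on $\mathbb R^m$: extend an $H^1$ primitive of its Hodge dual. Thus restriction of coclosed forms to $\mathbb T$ has closed range, and so has its adjoint $\Pi1_{\mathbb T}$. Projecting $\Pi v_0$ onto the latter range gives $f\in L^2(\mathbb T)$ such that $u_0=v_0-f$ satisfies
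$$\Pi u_0=0\text{ on }\mathbb T,\qquad\|\Pi f\|\le\|v_0\|.$$

Near $\mathbb T$, the form $*dz$ has the primitive $\pm(|y|^{q+1}-1)\omega_q/(q+1)$, where $\omega_q$ is the angular volume form. This primitive is $O(\rho)$. Cutting it off at distance $2\rho$ from $S_0$ produces a coclosed form $H$ with $H=dz$ on $\mathbb T$ and $\|H\|\le C\rho^{(i+1)/2}$. Therefore
$$|\langle f,dz\rangle|=|\langle\Pi f,H\rangle|\le C\rho^{1/2}.$$
Fix $\rho$ so small that $\int u_0\neq0$. Then $\Pi u_0\ne0$, since a compactly supported closed form of degree less than $m$ has integral zero.

The form $u_0$ is closed in $\mathbb T$. After subtracting the differential of a form compactly supported in $\mathbb T$, we may assume that $u_0=0$ on a ball $B_*\Subset\mathbb T$ disjoint from $S_0\cup\operatorname{supp}v_0$. Translate and dilate so that $B_*$ is centred at $0$ and the closures of $\mathbb T$ and $\operatorname{supp}v_0$ lie in $B_1$. Put $\mu=\int u_0$.

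*Step 2: the cavities.* Now write $x=(y,z)\in\mathbb R^{i+1}\times\mathbb R^q$. Let $\omega$ be the pullback under $y/|y|$ of the normalized volume form of $S^i$. It is closed, and its product with any function of $(|y|,z)$ supported away from $y=0$ is coclosed.

Fix $r_1$ with $B_{3r_1}\subset B_*$, and put $r_l=\lambda^{l-1}r_1$. For $1\le l\le K$, let $G_l$ be the $r_l/10$-neighbourhood of the sphere $\{|y|=r_l,z=0\}$. Set
$$u_l=\lambda^{(l-1)(i-m/2)}1_{G_l}\omega,\qquad S=\mathbb T\setminus\bigcup_l\overline{G_l}.$$
Then $\Pi u_l=u_l$, $\int u_l=0$, and $\|u_l\|$ is independent of $l\ge1$. Define
$$u=\sum_{l=0}^Kc_lu_l,\qquad c_l=\|\Pi u_l\|^{-2}.$$
Property 1 holds. The forms $\Pi u_l$ have disjoint supports, so
$$\Pi u=0\text{ on }S,\qquad\langle\Pi u,u_l\rangle=1\quad(0\le l\le K).\tag{5}$$

For $l\geq1$, define $v_l$ like $u_l$, replacing $1_{G_l}$ by a smooth function of the distance to the core sphere. Take these cutoffs to be dilates of one another, equal to $1$ near $\overline{G_l}$ and to $0$ beyond distance $r_l/5$.

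For every $l\ge0$, the form $u_l-v_l$ vanishes outside $S$. For $l\ge1$, the form $dv_l$ is Poincaré dual, in a shell around $G_l$, to $\lambda^{(l-1)(i-m/2)}$ times any meridian $q$-sphere $\{y/|y|=\text{const}\}$. **These coefficients are rational.**

*Step 3: the wires.* Put $O_0=S\cap\{|x|>r_1/2\}$, and $O_l=S\cap\{r_{l+1}/2<|x|<2r_l\}$ for $1\le l<K$. In $O_l$, a nonzero multiple of $d(v_l-v_{l+1})$ is dual to an integer combination of two spheres.

This class is represented by a **connected** embedded closed oriented $q$-manifold $M_l\subset O_l$. Indeed, take parallel copies of the two spheres and join them by thin tubes along disjoint arcs. This can be done compatibly with the orientations because $1\le q\le m-2$.

The $M_l$ can be chosen disjoint and self-similar. Construct $M_1$ in the connected set $O_1\cap\{y_1<0\}$, and put $M_l=(-\lambda)^{l-1}M_1$ for $l\ge2$. Construct $M_0$ in the connected set $O_0\setminus\{|x|\le2r_1,\ y_1\le0\}$. Choose tubular neighbourhoods $T_l\Subset T_l'\Subset O_l$, with the $T_l'$ pairwise disjoint, related by the same similarities for $l\ge1$.

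By Poincaré duality, $d(v_l-v_{l+1})$ differs from a nonzero multiple $J_l$ of a Thom form supported in $T_l$ by the differential of a form in $C_c^\infty(O_l)$. Hence
$$u_l-u_{l+1}=w_l+f_l,\qquad w_l\in C_c^\infty(B_1),\quad dw_l=J_l,\quad f_l=0\text{ outside }S.\tag{6}$$
By self-similarity we can take $\|f_l\|\le C$.

*Step 4: the potential.* Let $W^0=d\Delta^{-1}u$. Then $\delta W^0=\Pi u$, the decay bound in property 2 holds, and $\|W^0\|\le CK$ because $m\ge3$. The $q$-form $*W^0$ is closed in $S$. By (5) and (6),
$$\langle W^0,J_l\rangle=-\langle\Pi u,w_l\rangle=0.$$
As $M_l$ is connected, $*W^0$ is exact on $T_l'$.

For each $l$, multiply a primitive by a cutoff in $T_l'$ and subtract the differential from $*W^0$. This gives $W^1$ vanishing near every $\overline{T_l}$, with $\delta W^1=\Pi u$. The estimates are scale invariant and the $T_l'$ are disjoint, so $\|W^1\|\le CK$.

Next take a grid of cubes of small side $h$. On each grid cube $R\Subset S$, write $*W^1=d\alpha_R$ with $\|\alpha_R\|\le Ch\|W^1\|_{L^2(R)}$. Choose $\zeta_R\in C_c^\infty(R)$ equal to $1$ near $(1-\eta)\overline R$, with $|\nabla\zeta_R|\le C/(\eta h)$. Define
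$$*W=*W^1-\sum_Rd(\zeta_R\alpha_R).$$
Then $\|W\|\le CK/\eta$, independently of $h$. For small $h$, we have $\alpha_R=0$ on all cubes meeting some $\overline{T_l}$. So $W$ vanishes near the compact set
$$\mathcal K=\bigcup_l\overline{T_l}\ \cup\ \bigcup_R(1-\eta)\overline R\ \subset S.$$
Choose $\kappa\in C_c^\infty(S;[0,1])$ equal to $1$ on $\mathcal K$ and supported where $W=0$. This gives property 2.

Finally, put $s_l=c_0+\dots+c_l\le CK$. Summation by parts gives
$$u=s_Ku_K+w+f',\qquad w=\sum_{l<K}s_lw_l,\quad f'=\sum_{l<K}s_lf_l .$$
The form $f'$ vanishes outside $S$, does not depend on $h$, and has norm at most $CK^2$. The gaps between the shrunken cubes have density at most $m\eta$. Hence $\|f'\|_{L^2(S\setminus\mathcal K)}\le CK^2\eta^{1/2}$ when $h$ is small enough.

Let $b$ be the restriction of $s_Ku_K$ to the points at distance more than $\eta\lambda^K$ from $\partial G_K$. The remainder $s_Ku_K-b$ has norm at most $CK\eta^{1/2}$. With $e=f'+s_Ku_K-b$, properties 3 and 4 hold. ∎

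## 5. Proof of Theorem 3

Write points as $(x,t)\in\mathbb R^m\times\mathbb R$. All our domains coincide with an epigraph $\{t>\phi(x)\}$ in a fixed box disjoint from $\operatorname{supp}g$. All cylinders below lie in this box. We change the domain only by raising $\phi$.

Write $F=P_\Omega g$. Testing against $\delta C_c^\infty(\Omega)$ shows that $dF=dg$ in $\Omega$. Thus $F$ is closed, coclosed and harmonic in the part of $\Omega$ inside the box. If $\Omega'\subset\Omega$, then $P_{\Omega'}g=P_{\Omega'}F$.

**Lemma 6.** *Suppose $\phi=0$ on $B_{2s}$. Then $F$ extends harmonically across $B_{2s}\times\{0\}$ by reflection. If $\Omega'\subset\Omega$ and $\Omega\setminus\Omega'\subset\overline{B_s}\times[0,T]$, then*
$$\|F-P_{\Omega'}F\|^2\le Cs^m\int_0^{T+s}\sup_{|x|<2s}|F(x,t)|^2\,dt.$$

**Proof.** Let $\iota(x,t)=(x,-t)$. Near the floor, $F+\iota^*F$ is coclosed. It is also closed. Indeed, for a test form $\varphi$ supported there, $1_{t>0}\,\delta(\varphi+\iota^*\varphi)$ belongs to $Z(\Omega)$, and is therefore orthogonal to $F$. This proves the first claim, and shows that $e_n\lrcorner F=0$ on the floor.

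The closed form $*F$ has degree $n-j\ge2$, so its pullback to the $t$-axis vanishes. The homotopy $(x,t)\mapsto(\vartheta x,t)$, $0\le\vartheta\le1$, gives $*F=d\alpha$ with $|\alpha(x,t)|\le Cs\sup_{B_{2s}}|F(\cdot,t)|$. The pullback of $\alpha$ to the floor vanishes, since that of $*F$ does.

Let $\chi$ be a cutoff equal to $1$ on $B_s\times[0,T]$, supported within distance $s$ of this set, with $|\nabla\chi|\le C/s$. Define $H$ by $*H=1_{t>0}\,d(\chi\alpha)$. Then $F-H\in Z(\Omega')$, so $\|F-P_{\Omega'}F\|\le\|H\|$. ∎

Let $K$ be a large integer and put $L=K^{3n+12}$. The constants $c,C$ below do not depend on $K$.

We say that $\Omega$ has a **site of size $r$ and strength $a>0$** if, after a translation, $\phi=0$ on $B_r$ and there is $t_0\in[r,Lr]$ with
$$|e_n\lrcorner F(0,t_0)|\ge a,\qquad |F|\le La\ \text{ on the cylinder }B_r\times(0,t_0+r).$$

### 5.1 From a vertical segment to a site

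**Lemma 7.** *Fix $A\ge1$ and let $K$ be large. Suppose that $\phi=0$ on $B_\varrho$, that $1\le T/\varrho\le e^{AK}$, and that*
$$\frac1T\int_0^T|F(0,t)|^2dt=a^2>0,\qquad\|F\|^2_{L^2(B_\varrho\times(0,T+\varrho))}\le K^{2A}\varrho^mTa^2.$$
*Then one can raise $\phi$ so as to create a site of size comparable to $K^{-A-9}\varrho$ and strength at least $cK^{-9}a$. The removed set and the cylinder of the site lie in $B_\varrho\times[0,T+\varrho)$. The Lipschitz constant of the added function is bounded in terms of $n$, $A$ and $K$.*

**Proof.** Put $J=\lceil K^{A+1}T/\varrho\rceil$, $h=T/J$, $s=h/K^2$ and $\gamma=K^{-6}$. For $1\le l\le J$, let $f_l=F(0,lh)$. Let $o_l$ be the supremum of $|F-f_l|$ on the ball of radius $4h$ about $(0,lh)$, with $F$ extended by reflection.

Apply interior gradient estimates on the concentric balls of radius $\varrho$. These overlap at most $C\varrho/h$ times, so
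$$\sum_lo_l^2\le CK^{-2}Ja^2,\qquad\text{and hence}\qquad cJa^2\le\sum_l|f_l|^2\le CJa^2.\tag{7}$$

Choose cutoffs $\chi_1,\chi_2$ with values in $[0,1]$, supported in $B_3$ and $B_1$, and equal to $1$ on $B_2$ and $B_{1-\gamma}$ respectively. Obtain $\Omega_l$ by adding to $\phi$ the function
$$lh\,\chi_1(x/s)-s\,\chi_2(x/s).$$
This is a pillar of height $lh$ with a cup in its top. Put $F_l=P_{\Omega_l}F$. Lemma 6 and (7) give $\|F-F_J\|^2\le Cs^mTa^2$.

The domains $\Omega_l$ decrease, so the increments of the sequence $F,F_1,\dots,F_J$ are orthogonal. The Rademacher–Menshov inequality gives
$$\big\|\max_l|F-F_l|\big\|^2\le C\log^2(2J)\,\|F-F_J\|^2\le CK^2s^mhJa^2 .$$
The slabs $\{|t-lh|<4h\}$ have bounded overlap. Summing over $l$ and using (7), we find an index $l$ such that
$$a^2+K^2o_l^2+\frac{\|F-F_l\|^2_{L^2(\{|t-lh|<4h\})}}{K^2s^mh}\le C|f_l|^2.\tag{8}$$

Move the origin to $(0,lh-s)$ and normalize so that $s=1$ and $|f_l|=1$. Then $h=K^2$. The new boundary has height $0$ over $B_{1-\gamma}$ and height $1$ over $B_2\setminus B_1$. From (8), and the mean value inequality in the ball of radius $K^2-1$ about $(0,K^2)$, we obtain
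$$\|F_l\|_{L^2(B_1\times(0,2K^2))}\le CK^2,\qquad F_l=f_l+O(K^{-1})\ \text{ on }B_1\times\{K^2\}.\tag{9}$$

We claim that $|e_n\lrcorner F_l|\ge K^{-9}$ at some point of $B_{1-2\gamma}\times(\frac18,K^2+1)$. Suppose not. Interior estimates then give
$$\partial_tF_l=d(e_n\lrcorner F_l)=O(K^{-3})\quad\text{on }B_{1-3\gamma}\times[\tfrac14,K^2].$$
So $F_l=f_l+O(K^{-1})$ on this set. Moreover, the horizontal part $f$ of $f_l$ satisfies $f=f_l+O(K^{-1})$.

Fix $\psi\in C_c^\infty(\frac14,\frac34)$ with integral $1$. The form $F_l$ is coclosed and vanishes on $(B_2\setminus B_1)\times(0,1)$. It is therefore orthogonal on $B_1\times(0,1)$ to
$$d(\psi\,x\lrcorner f)=j\psi f+\psi'e_n\wedge(x\lrcorner f).$$
But the part of this pairing over $B_{1-3\gamma}$ is $j|B_1|+O(K^{-1})$. By (9), the rest is $O(K^2\gamma^{1/2})=O(K^{-1})$. This contradiction proves the claim.

The point we have found lies above the centre of a flat disc of radius $\gamma$. By reflection and (9), $|F_l|\le CK^2\gamma^{-n/2}\le LK^{-9}$ on the corresponding cylinder of radius $\gamma/2$. This is a site of size $\gamma/2$ and strength $K^{-9}$. Undo the normalization and use $|f_l|\ge ca$. ∎

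### 5.2 From a site to a smaller site

Suppose $\Omega$ has a site, and normalize so that $r=a=1$. Put
$$\tau=(K^2L)^{-1},\qquad\eta=\tau^4,\qquad\epsilon=\tau^7,\qquad T=t_0+\tfrac14 .$$
Apply Lemma 5 with $i=j-1$. After transforming its objects by a signed permutation of the coordinates, we may assume that
$$|\langle e_n\lrcorner F(0,t_0),\mu\rangle|\ge c .$$
Indeed, permute so as to match the largest coefficients, and then take the mean square over all sign changes.

Obtain $\Omega'$ by adding $T\kappa(x/\epsilon)$ to $\phi$. Put $F'=P_{\Omega'}F$ and $G=F-F'$. By Lemma 6,
$$\|G\|+\|F'\|_{L^2(B_\epsilon\times(0,t_0+1))}\le CL^{3/2}\epsilon^{m/2}.\tag{10}$$
Let $\psi$ be a standard mollifier of radius $\tau$ centred at $t_0$. For an $i$-form $v$ on $\mathbb R^m$, write
$$v^\sharp=\epsilon^{-m}\psi(t)\,e_n\wedge v(x/\epsilon).$$
We estimate four pairings.

**(a)** Near $(0,t_0)$ we have $|\nabla F|\le CL$. By property 1,
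$$|\langle F,u^\sharp\rangle|\ge c-CKL\tau= c-C/K.$$

**(b)** Put $\widetilde W=\epsilon^{1-m}W(x/\epsilon)$, and fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. By property 2, $H=\delta(\psi e_n\wedge\chi\widetilde W)$ belongs to $Z(\Omega')$, so $G\perp H$. Also $G\perp(u-\Pi u)^\sharp$, since this form is closed. Now
$$(\Pi u)^\sharp+H=\psi'\chi\widetilde W+\psi e_n\wedge\delta((1-\chi)\widetilde W)$$
has norm at most $CK\tau^{-3/2}\eta^{-1}\epsilon^{1-m/2}$, again by property 2. Thus (10) gives
$$|\langle G,u^\sharp\rangle|\le CKL^{3/2}\tau^{-3/2}\epsilon/\eta\le C/K .$$

**(c)** Choose $\Psi\in C_c^\infty(\mathbb R)$ with $\Psi'=\psi$ for $t\ge0$, cut off just below $t=0$. Then $\Psi=0$ for $t\ge t_0+\tau$. The form $F'$ is coclosed. It vanishes below the floor, and on $\{\kappa(x/\epsilon)=1\}\times(0,T)$. Testing it against $d(\Psi(t)w(x/\epsilon))$ and using property 3 gives
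$$\langle F',w^\sharp\rangle=0.$$

**(d)** By (10) and property 3,
$$|\langle F',e^\sharp\rangle|\le CK^2L^{3/2}\tau^{-1/2}\eta^{1/2}\le C/K .$$

Since $F'=F-G$ and $u=b+w+e$, these estimates give $|\langle F',b^\sharp\rangle|\ge c$ for large $K$. By property 4, there is $x_0\in\epsilon\operatorname{supp}b$ with
$$\int\psi(t)|F'(x_0,t)|\,dt\ge cK^{-1}\lambda^{-Km/2}.$$
By Cauchy–Schwarz,
$$\frac1T\int_0^T|F'(x_0,t)|^2dt\ge K^{-C}\lambda^{-Km}.$$

The floor is still flat on the disc of radius $\varrho=\epsilon\eta\lambda^K$ about $x_0$. The numbers $L,\tau,\eta,\epsilon$ are fixed powers of $K$, and the factors $\lambda^{\pm Km}$ cancel in the second hypothesis of Lemma 7. So, by (10), that lemma applies to $\Omega'$ at $x_0$ with **$A$ independent of $K$**.

In the original units we obtain a site of size $r'$ and strength $a'$, where
$$K^{-C}\lambda^K\le r'/r\le\lambda^K,\qquad a'/a\ge K^{-C}\lambda^{-Km/2}.\tag{11}$$
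In the normalized units, both removed sets and the new cylinder lie in $B_\epsilon\times[0,t_0+\frac12]$.

### 5.3 Iteration

Start with a half-space, a cube or the exterior of a cube, with the box placed on a horizontal face. Let $g$ be a radial mollifier centred at $X_0\in\Omega$, times $e_1\wedge\dots\wedge e_j$.

The form $P_{\mathbb R^n}g-P_\Omega g$ is harmonic throughout $\Omega$. Off $\operatorname{supp}g$, the form $P_{\mathbb R^n}g$ equals $\delta d(\Phi(\cdot-X_0)e_1\wedge\dots\wedge e_j)$, which is singular at $X_0$. By analyticity, $P_\Omega g$ cannot vanish on an open subset of $\Omega\setminus\operatorname{supp}g$. Hence Lemma 7, with $A=1$, provides a first site for every large $K$.

Since $\beta<m/2$, we can fix $K$ so large that (11) implies $a'(r')^\beta\ge2ar^\beta$. Iterating §5.2 gives sites with nested cylinders, with $r_l\to0$ and $a_lr_l^\beta\to\infty$.

Every added function is supported in a disc on which the previous $\phi$ is constant, and its Lipschitz constant is bounded in terms of $K$. So the Lipschitz constants do not accumulate. The functions $\phi$ increase to a Lipschitz function, which defines a domain $\Omega_\infty$.

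Consider one of the sites, normalized as in §5.2, and let $F$ be the field at that stage. Everything removed later lies in $B_\epsilon\times[0,t_0+\frac12]$. Lemma 6 gives
$$\|F-P_{\Omega_\infty}g\|\le CL^{3/2}\epsilon^{m/2}\le C\tau^{n/2+1}.$$
Take a ball of radius $\tau/4$ centred at $(x,t_0)$ with $|x|=\tau$. Its double lies in $\Omega_\infty$, and $|F|\ge1/2$ on it. Since $K$ is large, $|P_{\Omega_\infty}g|\ge1/4$ at some point of this ball.

In the original units we obtain points $X_l$ with
$$|P_{\Omega_\infty}g(X_l)|\ge a_l/4,\qquad\operatorname{dist}(X_l,\partial\Omega_\infty)\ge\tau r_l/4.$$
They lie in nested cylinders shrinking to a boundary point. As $\tau$ is fixed, Theorem 3 follows. ∎

## 6. Proof of Theorem 2

Sufficiency is Theorem 1. For necessity we use Hodge duality, which replaces $k$ by $n-k$ and interchanges $V_1$ and $V_2$.

### 6.1 The case $p>p_{n,k}$

At least one of $k\pm1$ lies in $[2,n-2]$. By duality, assume that $j=k+1$ does. Take $\Omega$ and $g$ from Theorem 3 with $\beta=1+m/p<m/2$. Set
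$$D=\mathbb R^n\setminus\overline\Omega,\qquad U=\delta\Delta^{-1}g .$$
The form $U$ is smooth on $\mathbb R^n$, and $U,\nabla U=O(|X|^{1-n})$. In $D$ we have $\delta U=0$ and
$$dU=-\delta d\Delta^{-1}g=-P_{\mathbb R^n}g.$$
So $U$ is admissible and has the stated bounds.

By [AKQ, Corollary 4.2], $U$ has a density $h\in L^2$ with $\Gamma h\in L^2$. On both sides of $\Sigma$, put
$$U'=(\mathcal Ch)_k,\qquad V_2=(\mathcal Ch)_{k+2},\qquad F=dU'=-\delta V_2=\mathcal C\Gamma N^+h .$$
We have $F\in L^2(\mathbb R^n)$. Near $\Sigma$ this follows from $N_*F\in L^2$, and away from $\Sigma$ from interior estimates and $N_*U'\in L^2$. The jump $\Gamma N^+h$ of $F$ is tangential, so $\delta F=0$ in $\mathbb R^n$. Hence $F+P_{\mathbb R^n}g\in Z(\Omega)$.

Next, $F\perp Z(\Omega)$. Smooth forms are dense in the graph norm of $d$ on a Lipschitz domain, so $Z(\Omega)$ is orthogonal to $d(\chi_RU')|_\Omega$ for a cutoff $\chi_R$ at scale $R$. Moreover,
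$$\|\nabla\chi_R\wedge U'\|_{L^2(\Omega)}^2\le CR^{-1}\|N_*U'\|_2^2\to0.$$
Applying $P_\Omega$ to $F+P_{\mathbb R^n}g$, we conclude that
$$P_\Omega g=P_{\mathbb R^n}g-\delta V_2\quad\text{in }\Omega.\tag{12}$$

The jump of $\mathcal Ch$ has degree $k$, so $V_2$ has the same trace from both sides. Suppose this trace lies in $L^p$. By Dahlberg's theorem [D], a harmonic function with $N_*\in L^2$ and boundary values in $L^p$, $p>2$, vanishing at infinity in the exterior case, has $N_*\in L^p$. Applied in $\Omega$, with interior estimates, this gives
$$|\nabla V_2(X)|\le C\operatorname{dist}(X,\Sigma)^{-1-m/p}.$$
By (12), this contradicts Theorem 3. Thus $V_2|_\Sigma\notin L^p$.

When $\Sigma$ is compact, $L^p\subset L^2$. Uniqueness in $L^2$ then shows that $U$ has no $L^p$ density at all.

### 6.2 The case $p<2$

By duality, assume $k\le n-2$. Choose $\frac12<\alpha<\frac1p$. Write points as $(r\cos\theta,r\sin\theta,z)$ with $z\in\mathbb R^{n-2}$, and let $D$ be the wedge $0<\theta<\pi/\alpha$.

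Choose a nonzero even $a\in C_c^\infty(\mathbb R^{n-2}\setminus\{0\};\Lambda^{k-1}\mathbb R^{n-2})$ with $\xi\lrcorner a(\xi)=0$. With $K_\alpha$ the modified Bessel function, put
$$b=\int K_\alpha(r|\xi|)\cos(z\cdot\xi)\,a(\xi)\,d\xi,\qquad\varphi=b\sin\alpha\theta,\qquad\psi=b\cos\alpha\theta .$$
The forms $\varphi$ and $\psi$ are harmonic and coclosed. So is
$$U=d\varphi-e_1\wedge\partial_2\psi+e_2\wedge\partial_1\psi,$$
which is therefore admissible.

On the faces, $\varphi=0$ and $\partial_\nu\psi=0$, so $\nu\wedge U=0$. We have $K_\alpha(s)=cs^{-\alpha}+O(s^\alpha)$ as $s\to0$, and this expansion can be differentiated. The terms of order $r^{-\alpha-1}$ in $U$ cancel by the Cauchy–Riemann equations. Thus $|U(X)|\le C_Mr^{-\alpha}(1+|X|)^{-M}$ for every $M$, and $N_*U\in L^p$.

The part of $dU$ containing $e_1\wedge e_2$ is $-e_1\wedge e_2\wedge\Delta_z\psi\ne0$. So every conjugate $V_2$ is nonzero, although $\nu\wedge U|_\Sigma=0$. Hence (1) fails. ∎
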